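\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Undamped zitterbewegung in an atomic gas at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zitterbewegung, the trembling of a free Dirac particle, fades in a wave packet because its frequency depends on momentum. We construct time-independent Hamiltonians, of the kind produced by Raman coupling, for which a noninteracting gas with any momentum distribution trembles as a single undamped sinusoid and expands no faster than a free gas. Four internal levels suffice, and we prove that three never do. The amplitude guaranteed for a given rms momentum is the largest that any four-level Hamiltonian of this kind can guarantee. With more levels, the amplitude approaches the ideal plane-wave value at any temperature, and it can exceed the cloud's width at the turning points by an arbitrary factor. A sharp sum rule gives the number of levels that this requires. The work is theoretical; we outline a four-level implementation in $^{87}$Rb.
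\end{abstract}

\pacs{67.85.-d, 03.65.Pm}

\maketitle

\section{Introduction}

Ever since Huygens' cycloidal pendulum, building a good oscillator has meant making its period independent of how it was launched. An ensemble without this property falls out of step even when none of its members loses energy. This is the usual fate of zitterbewegung~\cite{Schroedinger}, which is transient for every wave packet obeying the free Dirac equation~\cite{Lock}. The effect has been simulated with trapped ions~\cite{Gerritsma}, photons~\cite{Dreisow,Lovett} and cold atoms~\cite{LeBlanc,Qu,Hasan}. LeBlanc \textit{et al}~\cite{LeBlanc} imaged it directly in a Bose-Einstein condensate. Their ideal trajectory was $(c/\Omega)\sin\Omega t$, where $c$ is the simulated speed of light and $\Omega$ is the trembling frequency. The measured signal was about 2.5 times smaller, in part because thermal atoms dephased and drifted away.

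Longer-lived trembling has been predicted in magnetic fields~\cite{Rusin} and under periodic driving~\cite{Zhang,Reck}, and caged oscillations are familiar on lattices whose bands are all flat~\cite{Vidal,Creutz}. Closest to the present work, D\'avid and Cserti~\cite{David} observed that a beat between two parallel bands escapes dephasing, and that bilayer graphene has such bands. Ho \textit{et al}~\cite{Ho} found a momentum-independent beat along a line of momenta in topological insulator films. In both of these four-band models the parallel bands are hyperbolae, so the trembling comes with a momentum-dependent drift. Here, we remove the dephasing and the drift together, and determine how large the resulting motion can be.

We consider noninteracting, untrapped atoms with $N$ internal levels and the Hamiltonian ($\hbar=1$)
\begin{equation}
\hat H=\frac{\hat p^2}{2m}+h(\hat p),\qquad h(p)=pV+M .
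\label{eq:H}
\end{equation}
The Hermitian matrices $V$ and $M$ are constant. The first contains the recoil velocities, with $\|V\|\le c$, and the second contains the couplings and detunings. This class includes the two- and three-level Hamiltonians of~\cite{LeBlanc}. With $1/m=0$, it also includes the two four-band models above, taken along a line in momentum space.

For every integer $d\ge1$, we give a Hamiltonian with $N=2d+2$ and a loading procedure such that, for any momentum distribution and at all times,
\begin{equation}
\langle\hat x(t)\rangle=\langle\hat x(0)\rangle+\frac{\langle\hat p\rangle}{m}t+A\sin\Omega t;\quad
\langle\hat v(t)\rangle=\frac{\langle\hat p\rangle}{m}+\Omega A\cos\Omega t .
\label{eq:main}
\end{equation}
For any $\sigma>0$, the couplings can be chosen so that every distribution with $\langle\hat p^2\rangle\le\sigma^2$ has
\begin{equation}
\frac{c}{\Omega+2c\sigma/d}\le A\le\frac{c}{\Omega}.
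\label{eq:guarantee}
\end{equation}
The ideal trajectory of~\cite{LeBlanc} is therefore recovered at any temperature as $d$ grows. In section~\ref{sec:limits}, we show that no Hamiltonian~\eref{eq:H} with $N\le3$ trembles permanently, and that none with $N=4$ improves the lower bound in~\eref{eq:guarantee}. For larger $N$, this bound is within a factor of three of the best possible for a pair of bands that adds no spreading.

\subsection{Multilevel equations of motion}

By Rellich's theorem~\cite{KatoBook}, $h(p)=\sum_jE_j(p)P_j(p)$, where the $E_j$ are distinct analytic functions on the real line and the $P_j$ are analytic orthogonal projectors. The same theorem applied to $V+M/p$ gives $P_j'=O(p^{-2})$ at large $|p|$, where a prime denotes $\rmd/\rmd p$. Differentiating $hP_k=E_kP_k$ gives $P_jVP_k=\delta_{jk}E_j'P_j+(E_k-E_j)P_jP_k'$. Integrating the Heisenberg velocity $\hat p/m+V(t)$ then yields the formula of~\cite{David},
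\begin{equation}
\fl \hat x(t)=\hat x(0)+t\Big(\frac{\hat p}{m}+\sum_jE_j'P_j\Big)
+\rmi\sum_{j\ne k}\big[\rme^{\rmi(E_j-E_k)t}-1\big]P_jP_k' .
\label{eq:xt}
\end{equation}

The expectation value of each oscillating term is the integral over $p$ of an integrable function times $\rme^{\rmi(E_j-E_k)t}$. If $E_j-E_k$ is not constant, its stationary points are isolated. Changing variables between them and applying the Riemann--Lebesgue lemma shows that the integral vanishes as $t\to\infty$; this is Lock's argument~\cite{Lock}. Permanent trembling thus requires a \emph{parallel} pair of bands, $E_1-E_2\equiv\Omega>0$, for which
\begin{equation}
a(p)=\|P_1P_2'\|=\|P_1VP_2\|/\Omega\le c/\Omega
\label{eq:adef}
\end{equation}
is not identically zero.

The oscillating part of~\eref{eq:xt} that belongs to this pair is a Hermitian matrix of norm $a(p)$, supported on the two bands. For a momentum distribution $n(p)$, the pair's amplitude is therefore at most $\int n\,a\,\rmd p$. We call the pair \emph{straight} if its bands are linear in $p$. Exactly in this case, the drift $E_j'$ is common to all momenta and does not spread the cloud.

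\subsection{The flat-band atomic Hamiltonian}

Take two levels $|1\rangle$ and $|2\rangle$ with no recoil velocity, and $d$ pairs $|\!\uparrow_k\rangle$, $|\!\downarrow_k\rangle$ with recoil velocities $\pm c$. The combinations $|\pm_k\rangle=(|\!\uparrow_k\rangle\pm|\!\downarrow_k\rangle)/\sqrt2$ obey $V|\pm_k\rangle=c|\mp_k\rangle$. In the basis $(|1\rangle,\{|+_k\rangle\},\{|-_k\rangle\},|2\rangle)$, our Hamiltonian is
\begin{equation}
h(p)=\left(\begin{array}{cccc}
\Omega/2 & g^{\rm T} & 0 & 0\\
g & -\mu & K & 0\\
0 & K & \mu & g\\
0 & 0 & g^{\rm T} & -\Omega/2
\end{array}\right),\qquad
\mu=\frac{\Omega}{2}-\frac{gg^{\rm T}}{\Omega},
\label{eq:model}
\end{equation}
where $K=c\,{\rm diag}(p-p_1,\dots,p-p_d)$ and $g$ is a real vector of $d$ couplings. For $g=0$, each moving pair is a Dirac particle with rest energy $\Omega/2$, as in~\cite{LeBlanc}, and the two added levels lie at the edges of its gap.

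To specify $g$ and the $p_k$, choose a momentum scale $\kappa>0$ and define
\begin{equation}
\theta(p)=d\,{\rm arccot}(p/\kappa),\qquad \ell(p)=-\theta'(p)=\frac{d\kappa}{p^2+\kappa^2},
\end{equation}
with the inverse cotangent in $(0,\pi)$. We set
\begin{equation}
p_k=\kappa\cot\frac{(2k-1)\pi}{2d},\qquad g_k=\sqrt{\frac{\Omega c}{\ell(p_k)}} .
\end{equation}
The function $\tan\theta={\rm Im}(p+\rmi\kappa)^d/{\rm Re}(p+\rmi\kappa)^d$ is rational and vanishes at infinity. Its poles are the $d$ points $p_k$, and its partial fraction expansion is
\begin{equation}
\tan\theta(p)=\sum_{k=1}^d\frac{1}{\ell(p_k)(p-p_k)} .
\label{eq:pf}
\end{equation}
Now let $y_k(p)=g_k\cos\theta/[c(p-p_k)]$, which is smooth because $\cos\theta(p_k)=0$. The definition of $y$, equation~\eref{eq:pf} and the derivative of~\eref{eq:pf} give, in turn,
\begin{equation}
Ky=g\cos\theta,\qquad g^{\rm T}y=\Omega\sin\theta,\qquad |y|^2=\Omega\ell/c .
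\label{eq:ids}
\end{equation}
In particular, $\mu y=\Omega y/2-g\sin\theta$. Multiplying out~\eref{eq:model} row by row shows that the real orthonormal vectors
\begin{equation}
f_1=\frac{(\cos\theta,\,0,\,-y,\,-\sin\theta)}{\sqrt{1+|y|^2}},\qquad
f_2=\frac{(\sin\theta,\,-y,\,0,\,\cos\theta)}{\sqrt{1+|y|^2}}
\label{eq:f}
\end{equation}
satisfy $hf_1=(\Omega/2)f_1$ and $hf_2=-(\Omega/2)f_2$ for every $p$.

These two bands are exactly flat, and $\langle f_j|V|f_j\rangle=0$. The velocity nevertheless connects them, since $\langle f_1|V|f_2\rangle=c|y|^2/(1+|y|^2)$. Hence
\begin{equation}
a(p)=\left[\frac{\Omega}{c}+\frac{p^2+\kappa^2}{d\kappa}\right]^{-1}.
\label{eq:a}
\end{equation}

Consider any state, pure or mixed, in which momentum $p$ is accompanied by the internal state $[f_1(p)+f_2(p)]/\sqrt2$. Each momentum contributes $\Omega a(p)\cos\Omega t$ to $\langle V\rangle$, which proves~\eref{eq:main} with $A=\int n\,a\,\rmd p$. Since $a$ is a decreasing convex function of $p^2$, Jensen's inequality gives $A\ge a(\sigma)$. The choice $\kappa=\sigma$ then proves~\eref{eq:guarantee}. Finally, $\rme^{-2\pi\rmi h/\Omega}=-1$ on both bands. After every full period the cloud therefore has exactly the density that free expansion would have produced.

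\section{Proposed experimental techniques}

The simplest member of the family has $d=1$ and $\kappa=\Omega/2c$. Then $\mu=0$, and
\begin{eqnarray}
h(p)&=&cp\,\big(|\!\uparrow\rangle\langle\uparrow\!|-|\!\downarrow\rangle\langle\downarrow\!|\big)
+\frac{\Omega}{2}\big(|1\rangle\langle1|-|2\rangle\langle2|\big)\nonumber\\
&&+\frac{\Omega}{2}\Big[\big(|\!\uparrow\rangle+|\!\downarrow\rangle\big)\langle1|
+\big(|\!\uparrow\rangle-|\!\downarrow\rangle\big)\langle2|+{\rm h.c.}\Big],
\label{eq:ring}
\end{eqnarray}
with $a(p)=2c\Omega/(3\Omega^2+4c^2p^2)$. This is a ring of four equal couplings whose phases sum to $\pi$. Phase-controlled Raman rings were proposed for $^{87}$Rb in~\cite{Campbell}. Other values of $\kappa$ require an additional coupling of strength $|\Omega/2-c\kappa|$ between $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$.

In the geometry of~\cite{LeBlanc}, the moving levels are $|f=1,m_F=\mp1\rangle$ at momenta $p\pm2k_{\rm R}$, where $k_{\rm R}$ is the photon momentum and $c=2k_{\rm R}/m$. The levels $|1\rangle$ and $|2\rangle$ can be the clock states $|f=1,m_F=0\rangle$ and $|f=2,m_F=0\rangle$ at momentum $p$. Each link is then a two-photon Raman transition, with the recoil shift absorbed into the laser frequencies, and~\eref{eq:ring} holds in the rotating wave approximation. We do not propose a level assignment for $d>1$.

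The required state can be loaded without selecting momenta. A microwave pulse first prepares $(|1\rangle+|2\rangle)/\sqrt2$. The couplings are then switched on with the moving levels detuned by $\pm c\xi$, so that the Hamiltonian is $h(p)+\xi V=h(p+\xi)$. For large positive $\xi$, \eref{eq:f} gives $f_j(p+\xi)\to|j\rangle$. Finally, $\xi$ is swept slowly to zero.

Adiabatic following requires that no other band touch $\pm\Omega/2$. Let $(x_1,x_2,x_3,x_4)$ be an eigenvector of~\eref{eq:model} with eigenvalue $\Omega/2$. The first and fourth rows give $g^{\rm T}x_2=0$ and $x_4=g^{\rm T}x_3/\Omega$, and the third then gives $Kx_2=0$. At most one diagonal entry of $K$ vanishes and no $g_k$ does, so $x_2=0$. The second row becomes $gx_1+Kx_3=0$, a system of rank $d$ in $d+1$ unknowns. The eigenvalue $\Omega/2$ is thus simple for all $p$. So is $-\Omega/2$, because the map $(x_1,x_2,x_3,x_4)\mapsto(-x_4,x_3,-x_2,x_1)$ anticommutes with $h$.

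The adiabatic theorem~\cite{Kato} therefore applies at each $p$. The dynamical phases are independent of $p$ because the bands are flat, and they only set the origin of time. The geometric phases vanish because the $f_j$ are real. By dominated convergence in $p$, a large enough initial detuning followed by a slow enough sweep prepares the desired state to any trace-norm error $\epsilon$. The velocity then differs from~\eref{eq:main} by at most $c\epsilon$ at all later times.

In this implementation a linear Zeeman shift is proportional to $V$, so it merely displaces $p$ and leaves the frequency exactly unchanged. This is in the spirit of field-insensitive dressed states~\cite{Timoney,Trypogeorgos}. Any other static error $\delta M$ changes the propagator by at most $t\|\delta M\|$, by Duhamel's formula. It therefore changes the velocity by at most $2ct\|\delta M\|$, whatever the temperature.

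For the values $c=11.6$~mm/s and $\Omega=2\pi\times3.0$~kHz used in~\cite{LeBlanc}, the ideal amplitude is $c/\Omega=0.62~\mu$m, and the ring~\eref{eq:ring} gives $0.41~\mu$m for a narrow momentum distribution. A Maxwellian gas at 60~nK, with no condensate at all, has $c\sigma=2\pi\times6.1$~kHz, about twice the trembling frequency. Even there, \eref{eq:guarantee} guarantees a permanent amplitude of $0.12~\mu$m with four levels and $0.26~\mu$m with eight.

\section{Limits and analysis}
\label{sec:limits}

We now compare the family~\eref{eq:model} with arbitrary Hamiltonians of the form~\eref{eq:H}.

\subsection{Amplitude sum rule}
\label{sec:sum}

\emph{Every straight pair of bands, degenerate or not, satisfies}
\begin{equation}
\int_{-\infty}^{\infty}a(p)\,\rmd p\le\pi\big(\lfloor N/2\rfloor-1\big),
\label{eq:sum}
\end{equation}
\emph{and the constant is sharp for every $c$ and $\Omega$.}

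Subtracting the common slope from $V$ leaves the projectors unchanged, so we may take $E_1$ and $E_2$ to be constant. Let $V$ then have $\nu_+$ positive and $\nu_-$ negative eigenvalues. Because $h(p)/p\to V$, at least two eigenvalues of $V$ vanish. Thus $\min(\nu_+,\nu_-)\le\lfloor N/2\rfloor-1$.

For $j,k\in\{1,2\}$, let $f$ lie in band $j$ at momentum $p$ and let $\tilde f$ lie in band $k$ at momentum $q$. Evaluating $\langle f|h(q)-h(p)|\tilde f\rangle$ in two ways gives
\begin{equation}
(q-p)\langle f|V|\tilde f\rangle=(E_k-E_j)\langle f|\tilde f\rangle .
\label{eq:two}
\end{equation}
Let $W$ be the span of the ranges of $P_2(p)$ over all $p$. By~\eref{eq:two} with $j=k=2$, extended to $q=p$ by continuity, $\langle w|V|w\rangle=0$ for every $w\in W$. A vector of $W$ with no component in the positive eigenspace of $V$ must then be annihilated by $V$, and the same holds for the negative eigenspace. The dimension $r$ of $VW$ is therefore at most $\min(\nu_+,\nu_-)$.

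For $\tilde f$ in band 2 at momentum $q$, we have $[h(p)-E_2]\tilde f=(p-q)V\tilde f$. Hence $h(p)-E_2$ restricts to a map $L(p):W\to VW$. This map is linear in $p$, and its leading coefficient is onto. Away from finitely many momenta, it has rank $r$ and its kernel is the range of $P_2(p)$. If $r=0$, then $P_2$ is constant and $a=0$.

If $r>0$, let $Q(p)$ project onto the orthogonal complement of this kernel within $W$, so that $Q'=-P_2'$. The range of $Q$ is spanned by the $r$ columns of $L(p)^\dagger$. Their exterior product $F(p)$ is a vector polynomial of degree at most $r$ in the real variable $p$. Up to a phase, $F/|F|=e_1\wedge\dots\wedge e_r$ for a local orthonormal frame $e_i$ of the range of $Q$. The part of its derivative orthogonal to $F$ has squared norm $\sum_i|(1-Q)e_i'|^2=\sum_i|(1-Q)Q'e_i|^2$. Consequently,
\begin{equation}
\big|(F/|F|)'\big|\ge\|(1-Q)Q'Q\|=\|Q'\|=\|P_2'\|\ge a(p).
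\end{equation}

It remains to bound the length of the curve $F/|F|$, which we do by counting zeros, as in the proof of Spijker's lemma in~\cite{Wegert}. (Related degree bounds for the quantum metric of lattice flat bands appear in~\cite{Zhao}.) Crofton's formula states that the length of a curve on a real unit sphere is $\pi$ times its mean number of intersections with a uniformly random hyperplane through the origin~\cite{Edelman}. The intersections with the hyperplane normal to $u$ are zeros of ${\rm Re}\langle u|F(p)\rangle$. For almost every $u$, this is a nonzero real polynomial of degree at most $r$. The length is thus at most $\pi r$, which proves~\eref{eq:sum}.

For our Hamiltonian, \eref{eq:a} integrates to
\begin{equation}
\int_{-\infty}^{\infty}a(p)\,\rmd p=\frac{\pi d}{\sqrt{1+d\Omega/c\kappa}} ,
\label{eq:area}
\end{equation}
which approaches the bound as $\kappa\to\infty$. An uncoupled extra level covers odd $N$. This proves sharpness.

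A uniform distribution centred on $p=0$ with rms momentum $\sigma$ has height $1/(2\sqrt3\sigma)$. For this distribution, \eref{eq:adef} and~\eref{eq:sum} limit any straight pair with $N=2d+2$ to the amplitude $\min[c/\Omega,\ \pi d/(2\sqrt3\sigma)]$. This exceeds the lower bound in~\eref{eq:guarantee} by a factor of at most $1+\pi/\sqrt3<3$. A number of levels proportional to $c\sigma/\Omega$ is therefore both necessary and sufficient to guarantee a fixed fraction of the ideal amplitude in a hot gas.

\subsection{Fewer than four levels}

\emph{For $N\le3$, the zitterbewegung of every state decays.}

The polynomial $\chi(\lambda,p)=\det[\lambda-h(p)]$ is monic of degree $N$ in $\lambda$ and has total degree $N$. Each irreducible factor can thus be taken monic in $\lambda$, and its total degree equals its degree in $\lambda$. Suppose that $E_1-E_2\equiv\Omega$. By analyticity, $E_1$ is a root of one irreducible factor $G(\lambda,p)$, of degree $s$. The irreducible polynomial $G(\lambda+\Omega,p)$ has the root $E_2$, so it also divides $\chi$. The two factors are distinct, since their coefficients of $\lambda^{s-1}$ differ by $s\Omega$. Hence $2s\le N$.

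For $N\le3$ this forces $s=1$, so the pair is straight and~\eref{eq:sum} gives $a\equiv0$. All other oscillating terms in~\eref{eq:xt} dephase. No static retuning of the two- or three-level Hamiltonians of~\cite{LeBlanc} can therefore make the trembling permanent.

\subsection{The four-level optimum}

\emph{For $N=4$, every parallel pair, straight or curved, satisfies}
\begin{equation}
\min\,[a(\sigma),a(-\sigma)]\le\frac{c}{\Omega+2c\sigma}
\label{eq:opt}
\end{equation}
\emph{for every $\sigma>0$.} Distributions with $\langle\hat p^2\rangle\le\sigma^2$ can be concentrated arbitrarily near either of $\pm\sigma$, so the guarantee~\eref{eq:guarantee} for $d=1$ cannot be improved. By the preceding subsection, the only cases are $s=1$ and $s=2$.

For $s=1$, shift $V$ as in section~\ref{sec:sum}. Unless $a\equiv0$, its eigenvalues are $c_+,-c_-,0,0$, with $c_\pm>0$ and $c_++c_-\le2c$. The two flat bands are then simple, and no other pair is parallel. Write $T(p,q)=\langle f_1(p)|V|f_2(q)\rangle$ for their unit eigenvectors, so that~\eref{eq:two} reads $\langle f_1(p)|f_2(q)\rangle=(p-q)T(p,q)/\Omega$. The matrices $1+V/c_-$ and $1-V/c_+$ are positive semidefinite, and both have expectation value 1 in each $f_j$. The Cauchy--Schwarz inequality for these two forms gives
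\begin{equation}
|T(\pm\sigma,\mp\sigma)|\left(\frac{2\sigma}{\Omega}+\frac{1}{c_\mp}\right)\le1 .
\end{equation}
All the vectors $Vf_2(q)$ lie in the one-dimensional space $VW$, so $T$ is a function of $p$ times a function of $q$. Therefore $\Omega^2a(\sigma)a(-\sigma)=|T(\sigma,-\sigma)T(-\sigma,\sigma)|$, and
\begin{equation}
a(\sigma)a(-\sigma)\le\frac{1}{(2\sigma+\Omega/c_+)(2\sigma+\Omega/c_-)}
\le\frac{1}{(2\sigma+\Omega/\sqrt{c_+c_-})^2}.
\end{equation}
Since $\sqrt{c_+c_-}\le c$, this proves~\eref{eq:opt} for straight pairs.

For $s=2$, the factor $G$ is an irreducible quadratic whose roots are real for all real $p$. Put $b=\Omega/2$. After subtracting from $h$ a multiple of the identity that is linear in $p$, the spectrum is
\begin{equation}
E_{1,2}=E\pm b,\quad E_{3,4}=-E\pm b,\quad E=\sqrt{c_0^2(p-p_0)^2+\Delta^2},
\end{equation}
with $c_0,\Delta>0$. The limit of large $p$ shows that $V^2=c_0^2$ and $c_0\le c$.

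Away from level crossings, let $w_{jk}=\|P_jVP_k\|^2/c_0^2$. The diagonal elements of $V^2=c_0^2$ give $\sum_{k\ne j}w_{jk}=\Delta^2/E^2$ for each $j$. It follows that $w_{34}=w_{12}$, $w_{24}=w_{13}$ and $w_{23}=w_{14}$. The two parallel pairs thus share the same $a(p)$. They occupy orthogonal subspaces, so their combined amplitude is still at most $\int n\,a\,\rmd p$.

Second-order perturbation theory for $E_1''$ supplies one more relation,
\begin{equation}
\frac{\Delta^2}{E^3}=\frac{w_{12}}{b}+\frac{w_{13}}{E}+\frac{w_{14}}{E+b}.
\end{equation}
Solving it together with the sum for $j=1$, we obtain
\begin{equation}
w_{14}=\frac{E^2-b^2}{b^2}\,w_{12},\qquad w_{13}=\frac{\Delta^2}{E^2}-\frac{E^2}{b^2}\,w_{12}.
\label{eq:w}
\end{equation}
With $C=w_{12}E^2(E^2-b^2)$, these expressions give
\begin{equation}
{\rm tr}\big([h,[h,V]]^2\big)=c_0^2\sum_{j,k}(E_j-E_k)^4w_{jk}=64c_0^2\,(\Delta^2E^2+5C).
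\end{equation}
The left side is a polynomial in $p$, and hence so is $C$. Wherever $E>b$, the condition $w_{13}\ge0$ requires $0\le C\le b^2\Delta^2(1-b^2/E^2)$. A polynomial bounded at infinity is constant. Letting $E$ decrease to $\max(b,\Delta)$, we find that $C=0$, and so $a\equiv0$, if $\Delta\le b$. Otherwise $C\le b^2\gamma^2$, where $\gamma=\sqrt{\Delta^2-b^2}$. In terms of $z=c_0|p-p_0|$,
\begin{equation}
a(p)=\frac{c_0\sqrt{w_{12}}}{2b}\le\frac{c_0\gamma}{2\sqrt{(z^2+\gamma^2)(z^2+\gamma^2+b^2)}} .
\label{eq:curved}
\end{equation}
Expanding the denominator gives
\begin{equation}
(c_0/a)^2\ge\Omega^2+\big(\Omega^2z^2/\gamma^2+4\gamma^2\big)+8z^2\ge(\Omega+2z)^2+4z^2 .
\end{equation}
At least one of $p=\pm\sigma$ has $z\ge c_0\sigma$. At that point $1/a>\Omega/c+2\sigma$, which completes the proof of~\eref{eq:opt}.

The last inequality is strict, so every four-level model with curved parallel bands, including those of~\cite{David,Ho}, guarantees less than~\eref{eq:model} does. Integrating~\eref{eq:curved} also gives $\int a\,\rmd p<\pi/2$ for all such models. By~\eref{eq:area}, the ring~\eref{eq:ring} already reaches $\pi/\sqrt3$, and our four-level family approaches $\pi$.

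\subsection{Amplitude beyond the cloud size}

With two levels, coherent trembling requires a cloud much wider than the amplitude~\cite{LeBlanc,OConnell}. \emph{For the Hamiltonians~\eref{eq:model}, the ratio of $A$ to the rms width $\Delta x$ at the turning points can be made arbitrarily large.}

Take a real Gaussian momentum wavefunction $\phi(p)$, centred on zero with $\langle\hat p^2\rangle=\sigma^2$, and choose $\kappa=d^{1/3}\sigma$. We first omit the term $\hat p^2/2m$. At the turning points, where $\sin\Omega t=\pm1$, the state is, up to a phase,
\begin{equation}
\phi\,\frac{f_1\pm\rmi f_2}{\sqrt2}
=\phi\,\frac{(\rme^{\pm\rmi\theta},\,\mp\rmi y,\,-y,\,\pm\rmi\rme^{\pm\rmi\theta})}{\sqrt{2(1+|y|^2)}} .
\end{equation}
The vector $y$ is $\sqrt{\Omega/c}$ times a bounded function that has a bounded derivative and does not depend on $\Omega$ or $c$. As $\Omega/c\sigma\to0$ at fixed $d$, the first two moments of $\hat x=\rmi\partial_p$ therefore tend to those of $\phi\,\rme^{\pm\rmi\theta}$. This function has mean position $\pm\langle\ell\rangle$ and variance $1/4\sigma^2+{\rm Var}\,\ell$.

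Our choice of $\kappa$ gives $0\le d/\kappa-\ell(p)\le p^2/\sigma^3$. Hence $\langle\ell\rangle\ge(d^{2/3}-1)/\sigma$ and ${\rm Var}\,\ell\le\langle\hat p^4\rangle/\sigma^6=3/\sigma^2$, so that
\begin{equation}
\lim_{\Omega/c\sigma\to0}\frac{A}{\Delta x}\ge\frac{2}{\sqrt{13}}\,\big(d^{2/3}-1\big).
\end{equation}
Restoring $\hat p^2/2m$ adds at most $\sigma t/m$ to the width. Over any fixed number of periods this is negligible when $\sigma^2/m\ll\Omega$, which is compatible with $\Omega\ll c\sigma$ for $\sigma\ll mc$. In this regime the peak speed is well below $c$. The population passes back and forth between two well separated positions, and occupies both midway between the turning points.

\section{Summary}

Two stationary levels, placed at the edges of a Dirac particle's gap and coupled to it as in~\eref{eq:model}, produce two exactly flat bands that the velocity still connects. In the Rabi picture of~\cite{LeBlanc}, the Doppler detuning then changes the contrast of each atom's oscillation but not its frequency. The whole gas trembles in phase, and no atoms acquire an extra drift. Four levels is the smallest number for which this is possible, and our four-level Hamiltonian gives the optimal guaranteed amplitude. Further levels recover the ideal trajectory at any temperature.

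These results are exact for the Hamiltonian~\eref{eq:H}. In an experiment the lifetime would be set by effects outside that model, such as collisions, trapping forces, photon scattering and off-resonant couplings, which we have not analysed. The largest amplitude available from curved parallel bands with $N\ge5$ also remains open.

\end{document}
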